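\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AWu}{\mathsf{AW}^{\mathsf{uncap}}}
\newcommand{\AWc}{\mathsf{AW}^{\mathsf{cap}}}

\title{A Short Proof of the Welfare Limits for Rankings and\\ Personalized Recommendations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People who choose from a large catalog rely on estimates of how good each item is in general and of how well it suits them. Besbes, Kanoria and Kumar showed that, in a Gaussian market with $n$ items, both estimates contribute to average welfare at the scale $\sqrt{2\ln n}$ when supply is \emph{uncapacitated}, whereas only the estimate of fit does so when supply is \emph{capacitated}. We give a short, self-contained proof of their theorem. Each agent is compared with a single alternative: the remaining item that fits her best. That item is uniformly distributed over the remaining ones, and this keeps its expected quality, averaged over agents, within a constant of the population mean. The proof uses no shortlists, intermediate order statistics or extreme-value limit theorems. It gives explicit constant error bounds at every market size, and it applies to items with several seats.
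\end{abstract}

\section{Introduction}

A viewer choosing a film and a student choosing a college can both consult a \emph{public ranking}, which estimates quality, or a \emph{personalized recommendation}, which also estimates fit. Their situations differ in one respect: the film remains available after it is chosen, and the college seat does not. The main theorem of \citet{BKK}, hereafter BKK, measures the effect of this difference. With unlimited supply, both kinds of information raise average welfare at leading order. With one unit of each item, the leading term depends on fit alone.

The difficult part of the theorem is the lower bound under scarcity. Earlier agents tend to take the good items, so a later agent faces a set that is adversely selected and has a complicated distribution. This suggests the following question:

\begin{quote}
\textit{How little do we need to know about the remaining items in order to determine average welfare?}
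\end{quote}

It turns out that we need only their number.

\paragraph{\underline{The existing argument.}}
When $m$ items remain, BKK (Appendix A.2) restrict the agent to the $m^\gamma$ of highest estimated quality, for a parameter $\gamma\in(0,1)$. They bound the worst quality on this shortlist by an order statistic of the original sample, estimate the sum of these order statistics, and apply Gaussian extreme-value asymptotics within each shortlist. Shortlisting loses a factor $\sqrt\gamma$, which they recover by sending first $n\to\infty$ and then $\gamma\to1$.

\paragraph{\underline{The argument given here.}}
We compare the agent's choice with the remaining item that has her highest fit signal. Whatever has happened so far, this item is uniform over the $m$ that remain. An index that is spread this evenly can bias a standard normal sample of size $n$ by at most $\sqrt{2\ln(n/m)}$. The average of this quantity over $m=1,\dots,n$ is at most $\sqrt2$, and the lower bound follows.

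\subsection{Main Contributions}

\begin{itemize}
\item \textbf{A one-page proof.} Appendix~\ref{app:main} proves both parts of Theorem~1 of BKK. It includes the required estimate of the Gaussian maximum, and its main tool is Jensen's inequality.

\item \textbf{Bounds at every market size.} An explicit constant replaces the error $o(\sqrt{\ln n})$ in both supply settings (Theorem~\ref{thm:main}).

\item \textbf{General capacities.} The same proof settles the case of bounded capacities, which BKK leave open in a remark (Theorem~\ref{thm:seats}).
\end{itemize}

\subsection{Related Literature}

Our proof draws on three lines of work.

\paragraph{Common and Idiosyncratic Values in Matching Markets.}
The model, the two limits, the passage to posterior means and the upper bound by conservation of total quality are all due to BKK. Theirs is the only earlier proof of the theorem that we know. They also use the best-fit comparison, in their Appendix B.5, for a variant in which quality is nonnegative and can be discarded from the lower bound. Gaussian quality cannot be discarded, and replacing it by its sample minimum costs order $\sqrt{\ln n}$, which is the size of the answer. What we add is the observation that the uniformity of the best-fit item does the job of nonnegativity. For bounded utilities, \citet{CT} show that Pareto efficient mechanisms, including serial dictatorship, asymptotically attain the utilitarian optimum.

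\paragraph{Gaussian Random Assignment.}
With no common term, the capacitated market is the greedy algorithm for the Gaussian assignment problem. Its asymptotics were found by \citet{MS} and \citet{LT}. Like them and like BKK, we use the independence of each agent's signals from the set of items she faces.

\paragraph{Selection Bias and Expected Maxima.}
Our two helper lemmas are known, and we prove them to keep the paper self-contained. Lemma~\ref{lem:select} is a special case of Proposition~1 of \citet{RZ}; we prove it by the usual exponential-moment argument for maxima. Lemma~\ref{lem:max} is classical, and our proof uses the convexity method for expected order statistics \citep[see][]{vZ,DN}.

\subsection{Organization of the paper}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:results} states the theorem and its consequences. Section~\ref{sec:ext} treats general capacities, and Section~\ref{sec:conclusion} closes the paper. Appendix~\ref{app:main} contains the whole proof of the main theorem, and Appendix~\ref{app:rest} proves the remaining statements.

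\section{Base Model}\label{sec:model}

We work in the base model of BKK. There are $n$ items and $n$ agents, and we number the agents in order of priority.

\paragraph{Agent Utility.}
Fix $\rho\in[0,1]$. Item $y$ is worth
\[
u_{ky}=(1-\rho)\,q_y+\rho\,\varphi_{ky}
\]
to agent $k$, where $q_y\sim\mathcal N(\mu_q,\sigma_q^2)$ is its quality and $\varphi_{ky}\sim\mathcal N(\mu_\varphi,\sigma_\varphi^2)$ is its fit.

\paragraph{Agent Information.}
Agent $k$ sees the signals $\tilde q_y=q_y+\varepsilon_y$ and $\tilde\varphi_{ky}=\varphi_{ky}+\delta_{ky}$, where $\varepsilon_y\sim\mathcal N(0,\sigma_\varepsilon^2)$ and $\delta_{ky}\sim\mathcal N(0,\sigma_\delta^2)$. All the variables $q_y,\varphi_{ky},\varepsilon_y,\delta_{ky}$ are mutually independent, and independent of the priority order. Her perceived utility is $\hat u_{ky}=\E[u_{ky}\mid\tilde q_y,\tilde\varphi_{ky}]$.

Define
\[
\mu=(1-\rho)\mu_q+\rho\mu_\varphi,\qquad
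s_q=\frac{(1-\rho)\,\sigma_q^2}{\sqrt{\sigma_q^2+\sigma_\varepsilon^2}},\qquad
s_\varphi=\frac{\rho\,\sigma_\varphi^2}{\sqrt{\sigma_\varphi^2+\sigma_\delta^2}},\qquad
s=\sqrt{s_q^2+s_\varphi^2}.
\]
The formula for a Gaussian conditional mean gives
\begin{equation}\label{eq:standard}
\hat u_{ky}=\mu+s_qX_y+s_\varphi Z_{ky},
\end{equation}
where the standardized signals
\[
X_y=\frac{\tilde q_y-\mu_q}{\sqrt{\sigma_q^2+\sigma_\varepsilon^2}},\qquad
Z_{ky}=\frac{\tilde\varphi_{ky}-\mu_\varphi}{\sqrt{\sigma_\varphi^2+\sigma_\delta^2}}
\]
are independent standard normals. We also allow a signal to be uninformative, through infinite noise or zero prior variance. Its coefficient in \eqref{eq:standard} is then zero, and we take the corresponding $X_y$ or $Z_{ky}$ to be auxiliary independent standard normals.

\paragraph{Supply Settings and Agent Choice.}
In round $k$, agent $k$ takes an available item $\pi(k)$ of highest perceived utility. An independent lottery over items breaks ties. Items never run out in the \emph{uncapacitated} setting, and each item can be taken once in the \emph{capacitated} setting.

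\paragraph{Agent Welfare.}
Average welfare in the two settings is
\[
\AWu(n)=\E[u_{1\pi(1)}],\qquad
\AWc(n)=\frac1n\sum_{k=1}^n\E[u_{k\pi(k)}].
\]

\paragraph{Notation.}
We write $\ell(t)=\sqrt{2\ln t}$ for $t\ge1$, and $x_+=\max\{x,0\}$. The expected maximum of $n$ independent standard normals is $M_n$.

\section{Agent Welfare \& Value of Information}\label{sec:results}

The two limits below are Theorem~1 of BKK. The inequalities strengthen them.

\begin{theorem}\label{thm:main}
In the model of Section~\ref{sec:model}, the following hold for every $n\ge1$.
\begin{enumerate}[label=$(\thetheorem.\alph*)$]
\item\label{thm:uncap} Under uncapacitated supply,
\[
0\le \mu+s\sqrt{2\ln n}-\AWu(n)\le 3s.
\]
Consequently,
\[
\lim_{n\to\infty}\frac{\AWu(n)}{\sqrt{2\ln n}}
=\sqrt{(1-\rho)^2\frac{\sigma_q^4}{\sigma_q^2+\sigma_\varepsilon^2}
+\rho^2\frac{\sigma_\varphi^4}{\sigma_\varphi^2+\sigma_\delta^2}}.
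\]
\item\label{thm:cap} Under capacitated supply,
\[
0\le \mu+s_\varphi\sqrt{2\ln n}-\AWc(n)\le 3s_\varphi+\sqrt2\,(s_q+s_\varphi).
\]
Consequently,
\[
\lim_{n\to\infty}\frac{\AWc(n)}{\sqrt{2\ln n}}
=\rho\cdot\frac{\sigma_\varphi^2}{\sqrt{\sigma_\varphi^2+\sigma_\delta^2}}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.}
The details are in Appendix~\ref{app:main}.

\textit{Uncapacitated supply.} The agent takes the best of $n$ independent Gaussian perceived utilities. Welfare therefore equals $\mu+sM_n$, and $M_n$ is within $3$ of $\ell(n)$.

\textit{Capacitated supply.} Every item is taken, so the terms $X_{\pi(k)}$ contribute zero in expectation when summed. This gives the upper bound $\mu+s_\varphi M_n$. For the lower bound, an agent facing $m$ items could take the one that fits her best. Its expected standardized fit is $M_m\ge\ell(n)-\ell(n/m)-3$, and its expected standardized quality is at least $-\ell(n/m)$. The same quantity $\ell(n/m)$ thus controls both the shrinking of the choice set and its adverse selection. Its average over $m$ is at most $\sqrt2$.

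\paragraph{From welfare to the value of each tool.}
Let $\Delta_{\emptyset\to\hat q}(n)$ be the change in welfare when agents who know nothing receive the quality signals. Let $\Delta_{\hat q\to\hat u}(n)$ be the further change when they also receive the fit signals. We recover the two corollaries of BKK, now with bounded error.

\begin{corollary}[Value of Rankings and of Personalization]\label{cor:value}
We have
\begin{align*}
\Delta^{\mathsf{uncap}}_{\emptyset\to\hat q}(n)&=s_q\sqrt{2\ln n}+O(1),&
\Delta^{\mathsf{cap}}_{\emptyset\to\hat q}(n)&=0,\\
\Delta^{\mathsf{uncap}}_{\hat q\to\hat u}(n)&=(s-s_q)\sqrt{2\ln n}+O(1),&
\Delta^{\mathsf{cap}}_{\hat q\to\hat u}(n)&=s_\varphi\sqrt{2\ln n}+O(1).
\end{align*}
\end{corollary}

\paragraph{Discussion and implications.}
The upper bound on $\AWc(n)$ holds for every one-to-one assignment computed from the signals. A planner who sees all the signals can therefore improve on sequential choice by at most $3s_\varphi+\sqrt2(s_q+s_\varphi)$ per agent, however large the market is.

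\paragraph{Scope and limitations.}
We have not optimized the constants. We do not revisit the separate results of BKK on other tail distributions, supply-side priorities or prices.

\section{Extension to General Capacities}\label{sec:ext}

Suppose that item $y$ has a deterministic number $C_y\ge1$ of seats, and that $N=\sum_{y=1}^nC_y$ agents choose in turn among the items with a free seat. Utilities and signals are as before, and $\AWc$ is now the average over the $N$ agents. Let
\[
D=\frac{\max_yC_y}{N/n}
\]
be the ratio of the largest capacity to the mean capacity.

\begin{theorem}[Welfare under general capacities]\label{thm:seats}
For every capacity profile,
\[
0\le\mu+s_\varphi\sqrt{2\ln n}-\AWc\le 3s_\varphi+(s_q+s_\varphi)\sqrt{2+2\ln D}.
\]
In particular, $\AWc/\sqrt{2\ln n}\to s_\varphi$ whenever $n\to\infty$ with $\ln D=o(\ln n)$.
\end{theorem}

In the remark that closes their Section~3, BKK anticipate that bounded capacities preserve the scale $\sqrt{2\ln n}$, with a leading constant that depends on the capacity profile. Theorem~\ref{thm:seats} confirms the scale and shows that the constant is the same for all bounded profiles.

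\section{Conclusion}\label{sec:conclusion}

The capacitated welfare limit can be proved without tracking which items survive. An agent's best-fit item is uniform over whatever remains, so earlier choices can lower its expected quality only by an amount controlled by the fraction of items left. Our proof relies on the independence of fit across agents and items. It would be useful to know how much correlation the comparison can tolerate.

\newpage
\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Every choice is a function of the signals and the lottery. Given these, $u_{ky}$ has conditional mean $\hat u_{ky}$. Hence $\E[u_{k\pi(k)}]=\E[\hat u_{k\pi(k)}]$, and we may compute welfare from \eqref{eq:standard}. In both parts of the theorem, the limit follows from the inequalities on dividing by $\ell(n)$.

\subsection{Helper Results}

\begin{lemma}[Selection bias]\label{lem:select}
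Let $X=(X_1,\dots,X_n)$ have standard normal entries, and let $1\le m\le n$. If a random index $J$ satisfies $\PP(J=y\mid X)\le1/m$ for all $y$, then $|\E[X_J]|\le\ell(n/m)$.
\end{lemma}

\begin{proof}
For $\lambda>0$, Jensen's inequality gives
\[
e^{\lambda\E[X_J]}\le\E\big[e^{\lambda X_J}\big]
=\sum_{y=1}^n\E\big[e^{\lambda X_y}\,\PP(J=y\mid X)\big]
\le\frac nm\,e^{\lambda^2/2}.
\]
Thus $\E[X_J]\le\inf_{\lambda>0}\{\lambda^{-1}\ln(n/m)+\lambda/2\}=\ell(n/m)$. The same bound applies to $-X$.
\end{proof}

\begin{lemma}[Expected maximum]\label{lem:max}
For every $n\ge1$, we have $\ell(n)-3\le M_n\le\ell(n)$.
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:select} with $m=1$. For the lower bound, let $X_0,\dots,X_n$ be independent standard normals, $W=\max_{1\le y\le n}X_y$ and $w=\E[W_+]$. The tail $G(t)=\PP(X_0>t)$ is decreasing, and it is convex on $[0,\infty)$. Therefore
\[
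\frac1{n+1}\stackrel{(a)}=\E[G(W)]\ge\E[G(W_+)]
\stackrel{(b)}\ge G(w)
\stackrel{(c)}\ge\frac{e^{-(w+1)^2/2}}{\sqrt{2\pi}}
\stackrel{(d)}\ge e^{-(w+2)^2/2},
\]
where (a) holds because both sides equal $\PP(X_0>W)$, (b) is Jensen's inequality, (c) integrates the density over $[w,w+1]$, and (d) uses $e^{w+3/2}\ge\sqrt{2\pi}$. Hence $w\ge\ell(n)-2$. Since $W\ge W_+-|X_1|$ and $\E|X_1|\le1$, we get $M_n\ge w-1\ge\ell(n)-3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uncap}}

\begin{proof}
By \eqref{eq:standard}, the variables $\hat u_{11},\dots,\hat u_{1n}$ are independent $\mathcal N(\mu,s^2)$. Hence
\begin{equation}\label{eq:uncap}
\AWu(n)=\E\big[\max_y\hat u_{1y}\big]=\mu+sM_n,
\end{equation}
and Lemma~\ref{lem:max} gives both inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}

\begin{proof}
\textbf{Upper bound.}
Since $\pi$ is a permutation, $\sum_kX_{\pi(k)}=\sum_yX_y$, which has mean zero. Using $Z_{k\pi(k)}\le\max_yZ_{ky}$ and Lemma~\ref{lem:max}, we get
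\begin{equation}\label{eq:upper}
\AWc(n)=\mu+\frac{s_\varphi}{n}\sum_{k=1}^n\E[Z_{k\pi(k)}]
\le\mu+s_\varphi M_n\le\mu+s_\varphi\,\ell(n).
\end{equation}

\medskip\noindent\textbf{Lower bound.}
Fix $k$. Let $R$ be the set of the $m=n-k+1$ items available to agent $k$, and let $J$ be the almost surely unique maximizer of $Z_{ky}$ over $y\in R$.

The set $R$ is determined by $X$, the lottery and the fit signals of earlier agents. So, conditionally on $(X,R)$, the variables $(Z_{ky})_{y\in R}$ are independent standard normals. It follows that $\E[Z_{kJ}]=M_m$ and that $J$ is conditionally uniform on $R$. In particular, $\PP(J=y\mid X)\le1/m$ for all $y$. Therefore
\begin{align}
\E[\hat u_{k\pi(k)}]
&\stackrel{(a)}\ge\mu+s_q\,\E[X_J]+s_\varphi M_m\notag\\
&\stackrel{(b)}\ge\mu-s_q\,\ell(n/m)+s_\varphi\big(\ell(m)-3\big)\notag\\
&\stackrel{(c)}\ge\mu+s_\varphi\big(\ell(n)-3\big)-(s_q+s_\varphi)\,\ell(n/m),\label{eq:oneagent}
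\end{align}
where (a) holds because the agent could have taken $J$, (b) uses Lemmas~\ref{lem:select} and~\ref{lem:max}, and (c) uses $\ell(n)=\sqrt{\ell(m)^2+\ell(n/m)^2}\le\ell(m)+\ell(n/m)$.

As $k$ runs over $1,\dots,n$, so does $m$. By concavity of the square root and $n^n/n!\le e^n$,
\[
\frac1n\sum_{m=1}^n\ell(n/m)\le\sqrt{\frac2n\ln\frac{n^n}{n!}}\le\sqrt2.
\]
Averaging \eqref{eq:oneagent} over $k$ now gives
$\AWc(n)\ge\mu+s_\varphi\,\ell(n)-3s_\varphi-\sqrt2\,(s_q+s_\varphi)$.
\end{proof}

\section{Proofs of the Remaining Results}\label{app:rest}

\subsection{Proof of Corollary \ref{cor:value}}

\begin{proof}
Withholding a signal sets its coefficient in \eqref{eq:standard} to zero. By \eqref{eq:uncap}, uncapacitated welfare in the three regimes is $\mu$, $\mu+s_qM_n$ and $\mu+sM_n$, and Lemma~\ref{lem:max} applies. By the equality in \eqref{eq:upper}, capacitated welfare is exactly $\mu$ in the two regimes without fit signals. Theorem~\ref{thm:cap} covers the third regime.
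\end{proof}

\subsection{Proof of Theorem \ref{thm:seats}}

\begin{proof}
\textbf{Upper bound.}
Every seat is filled, so $\sum_kX_{\pi(k)}=\sum_yC_yX_y$ has mean zero. As in \eqref{eq:upper}, it follows that $\AWc\le\mu+s_\varphi\,\ell(n)$.

\medskip\noindent\textbf{Lower bound.}
Let $K=\max_yC_y$. Agent $k$ faces $r=N-k+1$ free seats, so at least $m_r=\lceil r/K\rceil$ items are available to her. Let $R$ consist of the $m_r$ available items of smallest index. The pair $(X,R)$ is independent of her fit signals, so the derivation of \eqref{eq:oneagent} applies with $m=m_r$. Since $n/m_r\le DN/r$,
\[
\frac1N\sum_{r=1}^N\ell(n/m_r)
\le\sqrt{2\ln D+\frac2N\ln\frac{N^N}{N!}}
\le\sqrt{2+2\ln D}.
\]
Averaging \eqref{eq:oneagent} over the $N$ agents gives the stated bound, and dividing by $\ell(n)$ gives the limit.
\end{proof}

\end{document}
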